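# A short proof that energy is plurisubharmonic on Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledo proved that the energy of harmonic maps into a manifold of non-positive Hermitian sectional curvature is plurisubharmonic on Teichmüller space. We prove this by completing one square on a fixed Riemann surface. The only theorem on harmonic maps that we use is the existence theorem of Eells and Sampson. We need neither smooth dependence of the harmonic map on the complex structure nor Toledo's uniqueness hypothesis.

## 1. Introduction

Let $M$ be a closed connected oriented surface and $N$ a closed Riemannian manifold. Extend the metric $\langle\ ,\ \rangle$ of $N$ and its curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ complex multilinearly, and put
$$|X|^2=\langle X,\bar X\rangle,\qquad K(X,Y)=\langle R(\bar X,\bar Y)Y,X\rangle .$$
The manifold $N$ has *non-positive Hermitian sectional curvature* if $K(X,Y)\le 0$ for all $X,Y\in T_pN\otimes\mathbb C$ and all $p\in N$. Taking $X,Y$ real shows that the sectional curvature is then non-positive.

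Fix a homotopy class $\mathcal H$ of smooth maps $M\to N$. Write $\mathcal E(f,J)=\frac12\int_M|df|^2\,dA$ for the energy of $f$ in any metric conformal to the complex structure $J$. The function
$$E(J)=\inf_{f\in\mathcal H}\mathcal E(f,J)$$
is invariant under diffeomorphisms isotopic to the identity, so it is defined on the Teichmüller space of $M$.

**Theorem.** *If $N$ has non-positive Hermitian sectional curvature, then $E$ is continuous and plurisubharmonic on Teichmüller space.*

Toledo's main theorem [To, Theorem 1] is the case in which $\mathcal H$ contains a unique harmonic map $f_J$ for each $J$. In that case $E(J)=\mathcal E(f_J,J)$, by the Eells–Sampson theorem stated in §2.

### Earlier proofs

Tromba [Tr] treated homotopy equivalences onto a negatively curved surface. There are two established routes to the general result.

1. Toledo [To] derives two formulas for $\Delta E$. He bounds one by the Schwarz inequality, rewrites the other by the Micallef–Moore formula for the index form [MM], and combines the two. Tošić [Ts] refines this to an equality, using Hodge theory on the pulled-back bundle.

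2. Kim, Wan and Zhang [KWZ] write $E$ as a fibre integral on the Teichmüller curve, and compute with the horizontal lifts given by the hyperbolic metrics. They also show that $-1/E$ is plurisubharmonic. Huang [Hu] extends this method to polarized Kähler manifolds, by applying the Bochner identity of Siu and Sampson [Si, Sa] on a Kähler total space. This is the shortest earlier route that I know.

For flat $GL(n,\mathbb C)$-bundles, Hitchin [Hi, §4.2] derives a variant from the geometry of Higgs bundle moduli spaces.

Both general routes differentiate $f_J$ with respect to $J$. They therefore assume, or import, a theorem on smooth dependence. The standard one, due to Eells and Lemaire [EL], uses the implicit function theorem in Banach spaces and requires that there be no non-zero Jacobi fields.

### What is new

The proof below makes two simplifications.

* **The calculation (§3).** We expand the energy density to second order in the Beltrami coefficient. There are three terms, and their Laplacians supply the three terms of a square. This uses no index form, Micallef–Moore formula, estimate or Hodge theory. It also uses no complex or Kähler structure on a total space, no horizontal lifts and no quoted Bochner identity. If smooth dependence is granted, as in the earlier proofs, this half page is the whole proof.

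* **The analysis (§4).** Smooth dependence is unnecessary. We replace the family $f_J$ by a single harmonic map on $M\times(\text{torus})$, which is automatically smooth in the parameter. It comes from the same existence theorem that produces $f_J$. This also removes the uniqueness hypothesis.

For families of harmonic maps, formula (3) below is equivalent to formulas in [KWZ], [Hu] and [Ts], so the contribution of §3 is the direct derivation. In §4, harmonicity in all variables gives a product of two partial Laplacians a sign; this device goes back to Siu [Si]. Weighting the parameter directions by a small $\varepsilon$ is the familiar idea of elliptic regularization. To my knowledge, using these ideas to avoid smooth dependence is new.

## 2. Standard facts

**The Eells–Sampson theorem** [ES]. *Every smooth map from a closed Riemannian manifold to a closed Riemannian manifold of non-positive sectional curvature is homotopic to a smooth harmonic map of no greater energy.*

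**Beltrami coefficients.** Fix a reference complex structure $J$ on $M$, with local holomorphic coordinate $z$. Any other structure $J'$ with the same orientation has its $(1,0)$-forms spanned by $dz+\mu\,d\bar z$, for a smooth Beltrami coefficient $\mu$ with $|\mu|<1$.

A smooth family $J(t)$, with $t$ in an open subset of $\mathbb C$, is *holomorphic* if $\mu(t)$ is holomorphic in $t$ at each point of $M$. A change of reference structure acts on $\mu(t)$ pointwise by a Möbius map independent of $t$, so any reference structure may be used.

Teichmüller space has holomorphic charts $(s_1,\dots,s_n)\mapsto[\sum s_j\nu_j]$, where the $\nu_j$ are smooth Beltrami differentials; see [IT]. So a continuous function on it is plurisubharmonic if it is subharmonic along every holomorphic family.

**The energy.** Subscripts $z,\bar z,t,\bar t$ denote partial derivatives. An integral over $M$ with no measure shown is taken against $i\,dz\wedge d\bar z$. The resulting 2-form will always be independent of the coordinate.

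Write $df=a\,(dz+\mu\,d\bar z)+\bar a\,(d\bar z+\bar\mu\,dz)$. Then $\mathcal E(f,J')=\int_M|a|^2(1-|\mu|^2)$ and $f_{\bar z}-\mu f_z=(1-|\mu|^2)\bar a$. Hence
$$\mathcal E(f,J')=\int_M\frac{|f_{\bar z}-\mu f_z|^2}{1-|\mu|^2}=\int_M\frac{(1+|\mu|^2)|f_z|^2-2\operatorname{Re}\big(\mu\langle f_z,f_z\rangle\big)}{1-|\mu|^2}.\tag{1}$$
Since $|f_{\bar z}|=|f_z|$, every $f$ satisfies
$$\Lambda^{-1}\mathcal E(f,J)\le\mathcal E(f,J')\le\Lambda\,\mathcal E(f,J),\qquad \Lambda=\frac{1+\|\mu\|_\infty}{1-\|\mu\|_\infty}.\tag{2}$$
The same bounds hold for the infimum, so $E$ is continuous.

## 3. Completing the square

For a family $J(t)$ and a smooth map $F(x,t)$ into $N$, put
$$e_F(t)=\mathcal E\big(F(\cdot,t),J(t)\big).$$
We write $\nabla$ for the pulled-back Levi-Civita connection. Derivatives in $t$ are taken with the point $x\in M$ fixed. The connection is torsion-free, so $\nabla_tF_z=\nabla_zF_t$, and likewise for any two of the variables. In particular, $\nabla_{\bar z}F_z$ and $\nabla_{\bar t}F_t$ are real vectors.

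**Lemma.** *Let $J(t)$ be a holomorphic family over a disc $D$, and let $F:M\times D\to N$ be any smooth map. Given $t_0\in D$, take $J(t_0)$ as reference structure and put $\nu=\mu'(t_0)$. Then at $t_0$,*
$$\frac{\partial^2e_F}{\partial t\,\partial\bar t}=2\int_M\Big(|\nabla_{\bar z}F_t-\nu F_z|^2-K(F_t,F_z)-\langle\nabla_{\bar t}F_t,\nabla_{\bar z}F_z\rangle\Big).\tag{3}$$

*Proof.* Since $\mu(t_0)=0$, formula (1) gives
$$e_F(t)=\int_M|F_z|^2-2\operatorname{Re}\int_M\mu\langle F_z,F_z\rangle+2\int_M|\mu|^2|F_z|^2+O(|t-t_0|^3),$$
with a smooth remainder. Apply $\partial_t\partial_{\bar t}$ at $t_0$. As $\mu$ is holomorphic in $t$ and vanishes at $t_0$, the second and third terms contribute
$$-4\operatorname{Re}\int_M\langle\nu F_z,\nabla_zF_{\bar t}\rangle+2\int_M|\nu F_z|^2.\tag{4}$$

For the first term, integration by parts gives, for all $t$,
$$\partial_t\int_M|F_z|^2=\int_M\big(\langle\nabla_zF_t,F_{\bar z}\rangle+\langle F_z,\nabla_{\bar z}F_t\rangle\big)=-2\int_M\langle F_t,\nabla_{\bar z}F_z\rangle .$$
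Apply $\partial_{\bar t}$, use $\nabla_{\bar t}\nabla_{\bar z}F_z=\nabla_{\bar z}\nabla_zF_{\bar t}+R(F_{\bar t},F_{\bar z})F_z$, and integrate by parts once more. The first term thus contributes
$$2\int_M\Big(|\nabla_{\bar z}F_t|^2-K(F_t,F_z)-\langle\nabla_{\bar t}F_t,\nabla_{\bar z}F_z\rangle\Big).\tag{5}$$
Since $\nabla_zF_{\bar t}$ is the conjugate of $\nabla_{\bar z}F_t$, the sum of (4) and (5) is (3). ∎

If the harmonic maps $f_{J(t)}$ depend smoothly on $t$, as is taken for granted in [To], put $F(\cdot,t)=f_{J(t)}$. Then $e_F=E$ and $\nabla_{\bar z}F_z=0$, so (3) gives $\Delta E\ge0$. **This already proves Toledo's theorem in his setting.** The next section dispenses with smooth dependence.

## 4. Proof of the Theorem

Let $J(t)$ be a holomorphic family defined near a closed disc $\bar D$ centred at $0$, and write $E(t)=E(J(t))$. Since $E$ is continuous, it suffices to prove
$$E(0)\le\frac1{|D|}\int_DE.\tag{6}$$
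Integrals in $t$ are taken against Lebesgue measure.

Multiply $\mu(t)$ by a cut-off function of $t$ with values in $[0,1]$, equal to $1$ on $\bar D$. Then identify opposite sides of a large square. This extends $J|_{\bar D}$ to a smooth family $J(t)$ over a flat torus $T\supset \bar D$. Fix $\delta>0$.

**Step 1. There is a smooth map $G:M\times T\to N$, with every $G(\cdot,t)$ in $\mathcal H$, such that $\int_T(e_G-E)<\delta$.**

By (2), we can cut $T$ into finitely many small squares $Q_j$ and choose $f_j\in\mathcal H$ with
$$\mathcal E(f_j,J(t))<E(t)+\frac{\delta}{2|T|}\qquad\text{for } t\in Q_j .$$
Choose smooth homotopies $H_j:M\times[0,1]\to N$ from $f_1$ to $f_j$. Let $C$ bound all the energies $\mathcal E(H_j(\cdot,s),J(t))$. On $M\times Q_j$ put
$$G(x,t)=H_j(x,\chi_j(t)),$$
where $\chi_j:Q_j\to[0,1]$ is smooth and vanishes near $\partial Q_j$. These pieces fit together smoothly, and $e_G\le C$. It remains to take the $\chi_j$ equal to $1$ outside a set of total area less than $\delta/(2C)$.

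**Step 2. Make $G$ harmonic in all variables.**

Fix an area form $dA$ on $M$. Let $g(t)$ be the metric conformal to $J(t)$ with area form $dA$. For $\varepsilon>0$, give $M\times T$ the Riemannian metric $g(t)+\varepsilon^{-1}|dt|^2$. The energy of a map $F:M\times T\to N$ is then $\varepsilon^{-1}$ times
$$\int_Te_F+\varepsilon\,h(F),\qquad\text{where } h(F)=2\int_T\int_M|F_t|^2\,dA.\tag{7}$$

Choose $\varepsilon$ so small that $\int_T(e_G-E)+\varepsilon h(G)<\delta$. By the Eells–Sampson theorem, $G$ is homotopic to a smooth harmonic map $F$ with
$$\int_T(e_F-E)+\varepsilon\,h(F)<\delta.\tag{8}$$
Each $F(\cdot,t)$ lies in $\mathcal H$, so $e_F\ge E$ on $T$.

For each fixed $t$, let $z$ be a holomorphic coordinate for $J(t)$, and write $dA=\frac\rho2\,i\,dz\wedge d\bar z$ with $\rho>0$. Because $dA$ does not depend on $t$, the first variation of (7) in a direction $V$ is
$$-2\int_T\int_M\langle V,\ \nabla_{\bar z}F_z+\varepsilon\rho\,\nabla_{\bar t}F_t\rangle .$$
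So harmonicity of $F$ means
$$\nabla_{\bar z}F_z=-\varepsilon\rho\,\nabla_{\bar t}F_t.\tag{9}$$

**Step 3. Conclusion.**

By (3) and (9), at every point of $D$,
$$\frac{\partial^2e_F}{\partial t\,\partial\bar t}=2\int_M\Big(|\nabla_{\bar z}F_t-\nu F_z|^2-K(F_t,F_z)+\varepsilon\rho\,|\nabla_{\bar t}F_t|^2\Big)\ \ge\ 0.\tag{10}$$
Thus $e_F$ is subharmonic on $D$. Using $e_F\ge E$ and (8), we get
$$E(0)\le e_F(0)\le\frac1{|D|}\int_De_F\le\frac1{|D|}\int_DE+\frac{\delta}{|D|}.$$
Letting $\delta\to0$ gives (6). ∎

## 5. Two complements

The proof is complete. We add that the same formulas give the known refinements.

**The equality case.** For a smooth family of harmonic maps, (3) shows that $\Delta E(t_0)=0$ if and only if
$$\nabla_{\bar z}F_t=\nu F_z\quad\text{and}\quad K(F_t,F_z)=0\qquad\text{on }M.$$
These are the two equations from which Toledo derives his description of the null directions [To, Theorems 3 and 4].

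For example, suppose that $K(X,Y)<0$ whenever $X\wedge Y\neq0$, and that $df_{J(t_0)}$ vanishes nowhere. Then $F_t=\lambda F_z$ for a smooth vector field $\lambda\,\partial_z$. Harmonicity gives $\nu=\lambda_{\bar z}$, so $\nu$ represents the zero tangent vector to Teichmüller space. This is Toledo's strict plurisubharmonicity.

**The reciprocal energy.** By (2), $E$ is either identically zero or everywhere positive. In the second case $-1/E$ is plurisubharmonic. This is the theorem of [KWZ], now without the uniqueness hypothesis.

To see this, take $F$ from Step 2 and write $e=e_F$. The expansion in the Lemma, integration by parts and (9) give, on $D$,
$$e_t=-\int_M\Big(2\langle F_t,\nabla_{\bar z}F_z\rangle+\nu\langle F_z,F_z\rangle\Big)=\int_M\Big(\langle\nabla_{\bar z}F_t-\nu F_z,F_z\rangle+\varepsilon\rho\,\langle\nabla_{\bar t}F_t,F_t\rangle\Big).$$
Put $k(t)=2\varepsilon\int_M|F_t|^2\,dA$. The Cauchy–Schwarz inequality and (10) give $2|e_t|^2\le(e+k)\,e_{t\bar t}$. Hence, for every constant $c\in\mathbb C$,
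$$e_{t\bar t}+4\operatorname{Re}(c\,e_t)+2|c|^2(e+k)\ge0 .$$

By (8), $e\to E$ and $k\to0$ in $L^1$ as $\delta\to0$. Therefore
$$E_{t\bar t}+4\operatorname{Re}(cE_t)+2|c|^2E\ge0$$
as distributions on $D$. The same inequality holds pointwise, for all $c$, for every mollification $u$ of $E$. Choosing $c=-u_{\bar t}/u$ at a given point yields $u\,u_{t\bar t}\ge2|u_t|^2$, which says that $-1/u$ is subharmonic. The mollifications converge locally uniformly to $E$, so $-1/E$ is subharmonic. ∎
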